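# The minimal dimension of a sphere on which PSL_m(q) acts

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $m\ge3$ and $N=(q^m-1)/(q-1)$. For $q\ge 5$, the smallest sphere with a faithful linear action of the simple group ${\rm PSL}_m(q)$ is $S^{N-2}$. We prove that in characteristic at least 5 a faithful smooth action on a homology sphere requires dimension at least $N-m-1$. We then prove that, for every $m$ and almost all primes $q$, this bound is attained by a smooth action on the standard sphere. So the smooth and the linear minimal dimension of a finite simple group need not coincide, and their difference takes every value $m-1\ge2$. The minimal dimensions for disks and Euclidean spaces are determined as well.*

AMS classification: 57S17; 57S25; 20D06; 20C33

## 1. Introduction

Groups acting on manifolds are finite in this paper, and the actions are smooth. Apart from induced actions on fixed point sets, they are also faithful. Simple groups are nonabelian.

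What is the least dimension of a sphere, or of a homology sphere, on which a given simple group acts? Is it the least dimension of a linear action? This problem is posed by Zimmermann in [19], and it motivates the finiteness theorem of Guazzi and Zimmermann [7]. The two dimensions agree for $p$-groups by Dotzel and Hamrick [5]. They also agree for ${\rm PSL}_2(p)$, for the alternating groups of prime degree $p\equiv3 \bmod 4$, and for some small simple groups ([7, 19]). The examples of disagreement in [19, 21] come from the solvable Milnor groups, acting on homology 3-spheres or non-smoothly on spheres. To our knowledge no simple group was known for which the dimensions differ.

We solve the problem for the projective linear groups of any degree $m\ge3$ over almost all prime fields. Throughout, $q$ is a power of a prime $p$ and
$$N=\frac{q^m-1}{q-1}.$$
Let $\Phi_e$ be the $e$-th cyclotomic polynomial. We call $q$ *$t$-rich* if each of the numbers $p-1,\Phi_2(q),\dots,\Phi_m(q)$ has at least $t$ distinct prime divisors.

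**Theorem 1.** *For each $m\ge3$ there is a number $t$ such that the following holds for every $t$-rich $q$, and in particular for a set of primes $q$ of density one.*

*i) The minimal dimension of an action of ${\rm PSL}_m(q)$ on a homology sphere is $N-m-1$, and it is attained on the standard sphere. The minimal dimension of a linear action on a sphere is $N-2$.*

*ii) The minimal dimension of an action of ${\rm PSL}_m(q)$ on a disk or on a Euclidean space is $N-m$. The minimal dimension of a linear action is $N-1$.*

Thus infinitely many simple groups act on a sphere $S^n$ without being isomorphic to a subgroup of ${\rm O}(n+1)$. The actions in ii) have no global fixed point, so $N-m$ is also the least dimension of a fixed point free action on a Euclidean space, another number asked for in [19].

The lower bound needs no arithmetic hypothesis.

**Theorem 2.** *Let $m\ge3$ and $p\ge5$. If ${\rm PSL}_m(q)$ acts on a mod $p$ homology $n$-sphere then $n\ge N-m-1$. If it acts on a mod $p$ acyclic $n$-manifold then $n\ge N-m$.*

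The number $N-m$ is the lower bound of Seitz and Zalesskii [16] for representations in characteristic different from $p$, and Theorem 2 is a topological version of their bound. For representations the bound is not attained ([8, 17]). Most of our work goes into showing that smooth actions do attain it.

**Theorem 3.** *For each $m\ge3$ there is a number $t$ such that ${\rm PGL}_m(q)$ acts on the disk $D^{N-m}$, and on its boundary, for every $t$-rich $q$.*

The tangent bundle of this disk is modelled on the permutation representation on projective space with $m$ trivial summands removed. This is only a virtual representation. Some subgroups which are forced to have fixed points have fewer than $m$ orbits, and for these we use richness to replace it by an actual representation.

The general scheme, which is to build a contractible complex, put a vector bundle on it and thicken it, is due to Oliver [11, 13], Edmonds and Lee [6] and Pawałowski [14]; see [9] for related chain complex methods. In that scheme one normally adds a large representation to the bundle. Here not a single dimension can be added.

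For $p\ge5$ and $q$ not rich, we only know that the minimal dimension for spheres lies between $N-m-1$ and $N-2$. As a by-product of Section 3 we also exclude ${\rm PSU}_3(3)$ in dimension 5, as conjectured in [7, 20].

Section 2 deduces Theorem 1 from Theorems 2 and 3, which are proved in Sections 3 and 4.

## 2. Proof of Theorem 1

For $m\ge3$ and $q\ge5$, the least degree of a nontrivial complex representation of ${\rm PSL}_m(q)$ is $N-1$ ([17]). It is realized over $\mathbb R$, inside the permutation representation on projective space. Theorems 2 and 3 give the other minimal dimensions.

It remains to see that almost all primes are $t$-rich. Fix $e\le m$. A prime $r>m$ with $r\equiv1 \bmod e$ divides $\Phi_e(p)$ exactly when $p$ has order $e$ modulo $r$. By Dirichlet's theorem, any finitely many of these conditions on $p$ are independent, with densities $\varphi(e)/(r-1)$. The sum of these densities diverges. Hence the primes $p$ satisfying fewer than $t$ of the conditions have density zero. ∎

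## 3. Proof of Theorem 2

If a $p$-group $P$ acts on a mod $p$ homology sphere $M$, then by [5] there is a real representation $V$ of $P$ with
$$\dim V^Q=\dim M^Q+1\quad\text{for all }Q\le P,$$
where $\dim\emptyset=-1$. If $M$ is mod $p$ acyclic, the tangent representation at a fixed point satisfies $\dim V^Q=\dim M^Q$. In both cases we call $V$ a *model* of the action. For an elementary abelian $p$-group $A$, a model gives the Borel formula
$$\dim M-\dim M^A=\sum_{[A:H]=p}(\dim M^H-\dim M^A).$$

The following is essentially [7, Lemma 2].

**Lemma 1.** *Let $p$ be odd and let $y$ generate $\mathbb F_p^*$. Suppose that a group with a normal subgroup $\mathbb Z_p$ acts, not necessarily faithfully, on a mod $p$ homology sphere or a mod $p$ acyclic manifold $M$. If some element $g$ acts on $\mathbb Z_p$ by multiplication with $y$, then $p-1$ divides the codimension $c$ of $F=M^{\mathbb Z_p}$.*

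*Proof.* Suppose $c>0$. In the case of a sphere, $c$ is even and $M-F$ has the mod $p$ cohomology of $S^{c-1}$. So $H^{c-1}(M-F;\mathbb Z)$ is infinite cyclic up to torsion prime to $p$, and $g$ acts on $H^{c-1}(M-F;\mathbb F_p)$ by $\pm1$. Since $\mathbb Z_p$ acts freely on $M-F$, the transgression
$$H^{c-1}(M-F;\mathbb F_p)\to H^c(\mathbb Z_p;\mathbb F_p)$$
is an isomorphism. It commutes with $g$, so $y^{c/2}=\pm1$ and $y^c=1$.

In the acyclic case $F$ is nonempty and connected. The normal representation of $\mathbb Z_p$ is then invariant under $y$, so it contains all nontrivial complex characters equally often. ∎

Let $M$ be as in Theorem 2. For $k<m$, embed ${\rm GL}_k(q)$ in ${\rm SL}_m(q)$ by $g\mapsto{\rm diag}(\det g^{-1},1,\dots,1,g)$. For $2\le k\le m$, number the rows and columns of the lower right $k\times k$ block by $1,\dots,k$, and let $A_k$ be the group of matrices $a=1+\sum_{j\ge2}a_je_{1j}$ in this block. Put
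$$M_m=M,\qquad M_{k-1}=M_k^{A_k}.$$
Then ${\rm SL}_k(q)$ acts on $M_k$, and so does ${\rm GL}_k(q)$ if $k<m$.

The homomorphisms $A_k\to\mathbb F_p$ are $\lambda_w(a)={\rm Tr}\sum_j a_jw_j$, with $w=(w_2,\dots,w_k)\in\mathbb F_q^{k-1}$. The nonzero ones are permuted transitively by ${\rm SL}_{k-1}(q)$ if $k\ge3$, and by the diagonal matrices of ${\rm GL}_2(q)$ if $k=2$. By Lemma 1 there is therefore an integer $\mu_k\ge0$ such that
$$\dim M_k^H-\dim M_{k-1}=\mu_k(p-1)$$
for all subgroups $H$ of index $p$ in $A_k$. Using a model we get, for $1\ne a\in A_k$,
$$\dim M_k-\dim M_{k-1}=\mu_k(q^{k-1}-1),\qquad \dim M_k-\dim M_k^a=\mu_k\,q^{k-1}(1-1/p).\tag{1}$$

**Claim.** *If $k\ge3$ and $\mu_k=1$, then $\mu_{k-1}=1$.*

Write $A=A_k$ and $x=1+e_{23}\in A_{k-1}$. Let $V$ be a model for the action of $A\langle x\rangle$ on $M_k$. Then
$$V=V^A\oplus\bigoplus_HV_H,$$
where $V_H=V^H\ominus V^A$ has dimension $p-1$. The element $x$ normalizes $H=\ker\lambda_w$ exactly when $w_3=0$. We show that it then acts trivially on $V_H$.

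Choose $a\in A-H$. The complements of $A/H$ in $A\langle x\rangle/H\cong\mathbb Z_p^2$ are the groups $C_i=\langle xa^i\rangle$ with $i\in\mathbb F_p$. Put $b_i=\dim V_H^{C_i}$. Then $\sum b_i=p-1$, and $b_i$ is the codimension of $M_k^{A\langle x\rangle}$ in $(M_k^H)^{C_i}$.

The matrix ${\rm diag}(y,1,y^{-1},1,\dots,1)$ acts on $A\langle x\rangle/H$ as the scalar $y$. By Lemma 1, every $b_i$ is divisible by $p-1$. So exactly one $b_i$ is nonzero.

After a change of basis commuting with $x$, either $w$ is a multiple of $e_2$ or $w=e_4$. The matrix ${\rm diag}(y,y^{-1},1,\dots,1)$ acts on $\langle x\rangle$ by $y^{-1}$, and on $A/H$ by $y^2$ or $y$ respectively. As $p\ge5$, these multipliers differ from $y^{-1}$. So this matrix permutes the $C_i$, preserving the numbers $b_i$, and normalizes only $C_0$. Hence $b_0=p-1$, which means that $x$ is trivial on $V_H$.

The remaining summands $V_H$ have total dimension $q^{k-1}-q^{k-2}$, and $x$ permutes them freely. By (1), applied to $M_{k-1}$, the codimension of $V^x$ in $V$ is
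$$(1-1/p)\,(q^{k-1}-q^{k-2}+\mu_{k-1}q^{k-2}).$$
But $x$ is conjugate in ${\rm SL}_k(q)$ to an element of $A$, so this codimension equals $(1-1/p)q^{k-1}$. The claim follows.

Since the action is faithful, $\mu_m\ge1$. If $\mu_m=1$ then all $\mu_k$ equal 1, and
$$n-\dim M_1=\sum_{k=2}^m(q^{k-1}-1)=N-m.$$
If $\mu_m\ge2$ then $n-\dim M_1\ge2(q^{m-1}-1)\ge N-m$. Finally $\dim M_1\ge-1$ for a sphere, and $\dim M_1\ge0$ in the acyclic case. This proves Theorem 2. ∎

The same two tools complete the list in [7, Theorem 2].

**Proposition 1.** *The group ${\rm PSU}_3(3)$ does not act on a homology 5-sphere.*

*Proof.* A Sylow 3-subgroup is nonabelian of order 27. A model for its action would be a faithful real representation of dimension 6, hence would come from an irreducible complex one of dimension 3. So the center $\mathbb Z_3$ would act freely. This center is inverted by an element $g$ of the Sylow normalizer. By the transgression in Lemma 1, $g$ has degree $(-1)^3$. This is impossible, since a simple group preserves orientation. ∎

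## 4. Proof of Theorem 3

Let $G={\rm PGL}_m(q)$, let $\Omega$ be the set of the $N$ points of projective space, and let $\Pi=\mathbb R^\Omega$. For $K\le G$, let $\omega(K)=\dim\Pi^K$ be the number of $K$-orbits on $\Omega$. A Borel subgroup $B$ is the stabilizer of a complete flag. It has $m$ orbits, which are affine spaces. It is self-normalizing and, for $q>3$, maximal among solvable subgroups.

By Mal'cev's theorem ([18, Chapter 3]) there is a number $c=c(m)$ such that every solvable linear group of degree at most $m$ has a normal subgroup of index at most $c$ which is triangularizable over the algebraic closure. Put
$$d=2m+c+3,\qquad b=(m+1)\,c\,2^{d+2},\qquad \rho=b+2d+m+3.$$
We assume that $q$ is $t$-rich, with $t$ large in terms of $m$. Then $p$ is large, and each of $p-1,\Phi_1(q),\dots,\Phi_m(q)$ has as many prime divisors as we need above any bound depending only on $m$.

**4.1.** *Solvable subgroups and their orbits.*

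Since $p>c$, every solvable subgroup $K$ has a normal Sylow $p$-subgroup $O_p(K)$.

Suppose that $K\le{\rm PGL}_e(q)$, with $e\le m$, is solvable of order prime to $p$. Its preimage in ${\rm GL}_e(q)$ has a diagonalizable normal subgroup of index at most $c$. This subgroup spans an $\mathbb F_q$-algebra $\Gamma$ which is a product of fields and is normalized by $K$. Put
$$T=\Gamma^*/\mathbb F_q^*,\qquad A=K\cap T,$$
so that $[K:A]\le c$. Call a point of projective space *generic* if no primitive idempotent of $\Gamma$ annihilates it. The group $T$ acts freely on the generic points. The other points lie in at most $m$ hyperplanes, so their proportion is at most $m/q$. We shall use two divisibility facts.

(a) *If $\Gamma'$ is a proper unital subalgebra of $\Gamma$, then $[\Gamma^*:\Gamma'^*]$ is divisible by some $\Phi_i(q)$ with $i\le m$.*

Indeed, some field factor $\mathbb F_{q^{j}}$ of $\Gamma'$ is properly contained in the corresponding factor $\prod\mathbb F_{q^{j_\nu}}$ of $\Gamma$, and the index there is $\prod(q^{j_\nu}-1)/(q^{j}-1)$.

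(b) *If an element of $K$ induces an automorphism $\sigma\ne1$ of $\Gamma$, then for some $i\le m$ the order of the group $\{\sigma(z)/z: z\in T\}$ is divisible by all prime divisors of $\Phi_i(q)$ larger than $c$.*

This follows from (a) with $\Gamma'=\Gamma^\sigma$, because the order of a scalar of the form $\sigma(z)/z$ divides the order of $\sigma$, which is at most $c$.

For a $p$-subgroup $Q$ of $G$, let $\overline Q$ be the group of all elements which preserve every $Q$-orbit on $\Omega$. It lies in each Borel subgroup containing $Q$. Orbit lengths are powers of $p$, so
$$\omega(Q)\equiv N\equiv m \pmod{p-1}.\tag{2}$$
Moreover $\omega(Q)\ge m$, with equality exactly when $\overline Q$ is a Borel subgroup.

Call a subgroup *saturated* if it is solvable and contains $\overline Q$ for each of its $p$-subgroups $Q$. Intersections of saturated subgroups are saturated. Every solvable subgroup $K$ lies in a smallest saturated one, namely $K^*=K\,\overline{O_p(K)}$.

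For a prime $l$, a subgroup is *$l$-primary* if it equals $Q^*$ for an $l$-group $Q$. So the primary subgroups are the $l$-groups with $l\ne p$, including the trivial group, and the groups $\overline Q$.

**Lemma 2.** *Let $H$ be primary and not a Borel subgroup. Then $\omega(H)\ge\rho$, and $\omega(H)-\omega(K)\ge\rho$ for every solvable subgroup $K$ properly containing $H$.*

*Proof.* Suppose first that $H=\overline Q$ for a $p$-group $Q$. By (2), $\omega(H)\ge m+p-1$. Let $P=O_p(K)$. If $\omega(P)<\omega(Q)$, the difference is at least $p-1$ and we are done.

Otherwise $P\le H$. Choose $g\in K-H$ of order prime to $p$. It permutes the $P$-orbits nontrivially. It suffices to show that $g$ moves at least $p-1$ of them, for then $\omega(H)-\omega(K)\ge(p-1)/2$.

Suppose that a lift of $g$ is diagonalizable over $\mathbb F_q$. Then $|\Omega^g|\equiv m \bmod (p-1)$. By Glauberman's lemma ([10, Chapter 3]), the fixed points of $g$ in a $g$-invariant $P$-orbit form exactly one $C_P(g)$-orbit, so their number is a power of $p$. Hence the number of invariant orbits is congruent to $m$. By (2), the number of moved orbits is a positive multiple of $p-1$.

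If the lift is not diagonalizable over $\mathbb F_q$, then $P\langle g\rangle$ has a composition factor of dimension at least 2 on $\mathbb F_q^m$. On the projective space of this factor, $P$ acts trivially and $g$ has no fixed point. So $g$ moves at least $q+1$ orbits.

Now let $H$ be an $l$-group with $l\ne p$. Put $C=4c\rho$. We may assume that $q\ge mC$ and that each $\Phi_i(q)$ has two prime divisors larger than $C$. We first prove the following.

(c) *If $K\le G$ is solvable of order prime to $p$, and at most one prime larger than $c$ divides $|K|$, then $|K|\le cN/C$ and at least half of the points of $\Omega$ have trivial stabilizer in $K$.*

Each $\Phi_i(q)$ has a prime divisor larger than $C$ which does not divide $|K|$. Since $|T|\le N$, fact (a) with $\Gamma'=\mathbb F_q$ gives $|A|\le N/C$; this is also true if $\Gamma=\mathbb F_q$.

For $h\in K-A$, let $Y_h$ be the set of generic points $x$ with $hx\in Ax$. It depends only on the coset $hA$. Let $\sigma$ be the automorphism of $\Gamma$ induced by $h$.

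- Suppose $\sigma\neq1$. If $x$ and $zx$ lie in $Y_h$, with $z\in T$, then $\sigma(z)/z\in A$. By (b), $Y_h$ has proportion at most $1/C$ in each $T$-orbit.
- Suppose $\sigma=1$. Then $h$ is $\Gamma$-linear but not in $T$. So it is not a scalar on the component of $\mathbb F_q^m$ belonging to some field factor of $\Gamma$. That component of a point of $Y_h$ is an eigenvector, so $Y_h$ lies in at most $m$ hyperplanes.

Adding the non-generic points, the proportion of points with nontrivial stabilizer is at most $c/C$. This proves (c).

In particular $\omega(H)\ge N/|H|\ge C/c$. Next, $Kx\ne Hx$ for at least half of the points $x$:

- If $O_p(K)\ne1$, its fixed points lie in a hyperplane, and all other $K$-orbits have length divisible by $p$.
- If $O_p(K)=1$ and $[K:H]>c$, a point generic for $K$ has $|Kx|\ge|K|/c>|H|$.
- If $O_p(K)=1$ and $[K:H]\le c$, then (c) applies to $K$.

These points make up at least $C/2c$ orbits of $H$. Hence $\omega(H)-\omega(K)\ge C/4c=\rho$. ∎

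**4.2.** *The tangent representations.*

**Lemma 3.** *For each saturated subgroup $K$ there are an orthogonal representation $V_K$ of dimension $N-m$ and a compact $K$-manifold $L_K$ such that:*

*i) the product bundles over $L_K$ with fibers $V_K\oplus\mathbb R^m$ and $\Pi$ are equivariantly isometric;*

*ii) $L_K^H$ is $d$-connected for every primary $H\le K$;*

*iii) $\dim V_K^H-\dim V_K^{H'}\ge\omega(H)-\omega(H')-b$ for all $H\le H'\le K$;*

*iv) $\dim V_K^K\ge2$, unless $K$ is a Borel subgroup.*

*Proof.* If $K$ is a Borel subgroup or $\omega(K)\ge m+2$, remove $m$ trivial summands from $\Pi$ and let $L_K$ be a point. So assume that neither holds, and let $P=O_p(K)$.

We first find a $K$-set $\Delta$, with trivial action of $P$, which is a quotient of an invariant subset of $\Omega$. Then $\mathbb R^\Delta$ embeds in $\Pi$, and $\overline P$ also acts trivially on $\Delta$. Let $K'$ be the group induced by $K$ on $\Delta$. We also find subgroups $A\le A^+\le K'$, with $A$ abelian and normal of index at most $c$, and nontrivial characters $\alpha_i$ of $A$ of pairwise coprime odd orders, for $1\le i\le(m+1)(d+2)$.

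*Case 1: $K$ lies in a Borel subgroup $B$.* If $K$ were transitive on all orbits of $B$, then so would be $P$, giving $K\ge\overline P=B$. Hence $\omega(K)=m+1$, and one orbit of $B$ splits into two orbits of $K$.

A complement of $P$ in $K$ has a fixed point in this affine space. So one of the two orbits has length $p^u$, and the other has length $p^u(p^w-1)$ with $w\ge1$. Let $\Delta$ be the set of $P$-orbits in the latter. The abelian $p'$-group $K/P$ is transitive on $\Delta$, so $|\Delta|=p^w-1$. Put $A=A^+=K'$ and $S=1$. Since $p-1$ divides $|A|$, we can choose the $\alpha_i$ of distinct odd prime orders.

*Case 2: $K$ has a composition factor of dimension $e\ge2$ on $\mathbb F_q^m$.* Let $\Delta$ be its projective space. Then $K'$ has order prime to $p$, and we take $\Gamma,T,A$ for $K'$ as in 4.1. There are at most $m+1$ orbits on $\Delta$, so
$$|T|\le|\Delta|\le(m+1)\,c\,|A|.$$
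Thus $[T:A]\le(m+1)c$. As $q$ is large, it also follows that $\dim\Gamma=e$, so $\Gamma$ is its own centralizer. The stabilizer $S\le K'$ of a generic point therefore acts faithfully on $\Gamma$, and $|S|\le c$.

Choose disjoint sets $\mathcal R_i$ of primes larger than $(m+1)c$, each containing a divisor of each of $\Phi_1(q),\dots,\Phi_m(q)$. Let $T_i$ be the $\mathcal R_i$-part of $T$. It is a direct factor of $A$, and it is nontrivial by (a). By (b), $S$ acts faithfully on $T_i$.

If $e=2$, then $S$ is trivial or is generated by an involution which inverts $T$. Let $\alpha_i$ be any nontrivial character of $T_i$, and put $A^+=AS$.

If $e\ge3$, no $s\in S$ inverts $T_i$. For otherwise $s^2=1$, so $\dim\Gamma^s\ge e/2>1$, and by (a) the element $s$ fixes a nontrivial element of $T_i$, which has odd order. Hence the characters of $T_i$ which are inverted by some $s$, or fixed by some $s\ne1$, lie in fewer than $2c$ proper subgroups. Each of these has index greater than $2c$. Choose $\alpha_i$ outside them, and put $A^+=A$.

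We now treat both cases together. We have ${\rm Ind}_{AS}^{K'}\mathbb R^A\subset\mathbb R^\Delta$, where $S$ acts on $A$ by conjugation. For a set $I$ of indices put $\alpha_I=\prod_{i\in I}\alpha_i$. Let $\mathbb C_I$ be the real representation of $A^+$ on $\mathbb C$ in which $A$ acts by $\alpha_I$ and, if $A^+\ne A$, the involution in $S$ acts by complex conjugation.

Let $I\ne\emptyset$. By the choice of the $\alpha_i$, the representation ${\rm Ind}_{A^+}^{AS}\mathbb C_I$ is isomorphic to the subspace of $\mathbb R^A$ spanned by the real and imaginary parts of the $S$-conjugates of $\alpha_I$. These subspaces are orthogonal for different $I$, because the $\alpha_I$ have different orders.

Divide the indices into $m+1$ blocks of size $d+2$, and let $U_j$ be the sum of the $\mathbb C_{\{i\}}$ over the $j$-th block. Put
$$E^+=\bigoplus_j{\rm Ind}_{A^+}^{K'}\Lambda^{\rm even}_{\mathbb C}U_j,\qquad E^-=\bigoplus_j{\rm Ind}_{A^+}^{K'}\Lambda^{\rm odd}_{\mathbb C}U_j .$$
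These have the same real dimension, which is at most $b$. By the above, $E^-$ embeds in $\Pi$, and it has no nonzero fixed vector. The terms $\Lambda^0$ give $E^+$ a fixed subspace of dimension at least $m+1$. So we can define $V_K$ by
$$V_K\oplus\mathbb R^m=(\Pi\ominus E^-)\oplus E^+,$$
and iii) and iv) hold.

Clifford multiplication by a unit vector $u\in U_j$, that is $u\wedge{}$ minus its adjoint, is an isometry $\Lambda^{\rm even}U_j\to\Lambda^{\rm odd}U_j$ (see [1]). It is natural for unitary and antiunitary maps. Hence $E^+$ and $E^-$ become equivariantly isometric over the product of spheres
$$L_K=\prod_j{\rm Map}_{A^+}(K',S(U_j)).$$
This gives i).

A primary subgroup of $K$ either lies in $\overline P$ or has prime power order. So its fixed set in $L_K$ is a product of spheres $S(U_j^Q)$, with $Q\le A^+$ of prime power order. If $|Q|$ is odd, then $Q$ is trivial on all but at most one complex coordinate. If $Q$ is a 2-group, it acts trivially or through an antilinear involution. In all cases $\dim_{\mathbb R}U_j^Q\ge d+2$, which gives ii). ∎

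**4.3.** *A contractible complex of bounded dimension.*

**Proposition 2.** *There is a finite contractible $G$-CW complex $X$ with a subcomplex $X_0$ as follows.*

*i) $X_0$ is the disjoint union of $G/B$ and of copies of $G/K$ and $G/K\times(S^1\vee S^1)$, for saturated subgroups $K$ which are not Borel subgroups.*

*ii) $X$ is obtained from $X_0$ by successively attaching cells $G/H\times D^j$, where $j\le d$ and $H$ is primary and not a Borel subgroup.*

*Proof.* We start from a theorem of Oliver [12], applied to the separating family of solvable subgroups: *there is a finite $G$-CW complex $Z$ such that $Z^K$ is contractible for solvable $K$ and empty otherwise.* Every $G$-CW complex with solvable stabilizers maps to $Z$, uniquely up to $G$-homotopy.

Let $\varphi:Z\to Z^*$ be the quotient map which replaces each orbit $G/K$ by $G/K^*$, and let $\psi:Z^*\to Z$ be a $G$-map. Then $\psi\varphi\simeq{\rm id}$. The resulting homotopy $\varphi\psi\varphi\simeq\varphi$ descends to $Z^*$, since the stabilizers in $Z^*$ are saturated. So $\varphi$ is a $G$-homotopy equivalence, and we may assume that all stabilizers in $Z$ are saturated. The fixed sets of different Borel subgroups are disjoint and contractible. Collapsing each of them, we may also assume that $Z^B$ is a point.

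Define $X_0$ by taking, for each cell $G/K\times D^i$ of $Z$, a copy of $G/K$ if $i$ is even and of $G/K\times(S^1\vee S^1)$ if $i$ is odd.

Call a bounded complex of finite sums of modules $\mathbb Z[G/K]$ *balanced* if each conjugacy class of subgroups occurs equally often in even and in odd degrees. Write $\tilde C$ for augmented cellular chains.

The complex $\tilde C(Z)$ is contractible over every Sylow subgroup. By transfer it is contractible over $\mathbb ZG$. So $\tilde C(G/B)$ is homotopy equivalent to $C(Z,G/B)$, shifted down by one degree. Now $\tilde C(X_0)$ is a degreewise split extension of $C(X_0,G/B)$ by $\tilde C(G/B)$. It follows that $\tilde C(X_0)$ is homotopy equivalent to a balanced complex involving only saturated subgroups which are not Borel subgroups.

List the conjugacy classes of these subgroups by decreasing order. We go through the list, and on reaching $H$ we assume that we have a complex $X\supset X_0$ with the following properties.

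(A) $X$ is obtained from $X_0$ by attaching cells of primary types preceding $H$. Cells of $l$-primary type have dimension at most $j_l+1$, where $j_p=m$ and $j_l=d-2$ for $l\neq p$.

(B) $X^{H'}$ is mod $l$ acyclic for every $l$-primary $H'$ preceding $H$.

(C) $\tilde C(X)$ is homotopy equivalent over $\mathbb ZG$ to a balanced complex $D$ involving only $H$ and later subgroups.

Note that $X^B$ is always a point. Let $H\ne1$ and $W=N_G(H)/H$. We pass to the next subgroup in four steps.

*Step 1: a quotient ring.* Let $\mathcal J$ be the ideal of homomorphisms which factor through a sum of modules $\mathbb Z[G/K]$ with $K$ later than $H$. Put
$$R={\rm End}_{\mathbb ZG}(\mathbb Z[G/H])/\mathcal J.$$
Keeping only the copies of $\mathbb Z[G/H]$ in $D$ gives a complex $\bar D$ of based free $R$-modules.

The endomorphism belonging to a double coset $HgH$ factors through $\mathbb Z[G/(H\cap gHg^{-1})]$. Hence $R$ is a quotient of $\mathbb ZW$. Also $[H:K]=0$ in $R$ for every proper saturated subgroup $K$ of $H$. Apply this to $K=Q^*$ for the Sylow subgroups $Q$ of $H$. It shows that $R=0$ if $H$ is not primary, and that a power of $l$ vanishes in $R$ if $H$ is $l$-primary.

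In the latter case let $Q$ be the Sylow $l$-subgroup of $H$, so that $H=Q^*$. The Brauer construction ([3]) takes a module to its $Q$-invariants, modulo $l$ and modulo transfers from proper subgroups of $Q$. It is an additive functor, and it sends the permutation module on a $G$-set $Y$ to $\mathbb F_l[Y^Q]$. It therefore kills $\mathcal J$ and sends $\mathbb Z[G/H]$ to $\mathbb F_lW$. Since $X^Q=X^H$, we obtain
$$R/lR=\mathbb F_lW,\qquad \bar D/l\bar D\simeq\tilde C(X^H;\mathbb F_l).\tag{3}$$

*Step 2: cancellation.* Suppose that $D$ is balanced, and that either $R=0$, or $\bar D$ is contractible with trivial torsion in $K_1(R)/\{\pm1\}$. We claim that $D$ is homotopy equivalent to a balanced complex involving only subgroups later than $H$.

Write $F=\mathbb Z[G/H]$. Suppose that a component $F\to F$ of the differential is congruent to $1$ modulo $\mathcal J$. It has the form $1+\beta\alpha$, where $\alpha:F\to L$ and $\beta:L\to F$, and $L$ involves only later subgroups. Add the contractible complex $1:L\to L$ in the same two degrees. Elementary row and column operations transform
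$$\begin{pmatrix}1+\beta\alpha&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}1&\beta\\-\alpha&1\end{pmatrix}.$$
The component $F\to F$ is now the identity, so the two copies of $F$ can be removed by a homotopy equivalence. The complex stays balanced.

If $R=0$, this applies to any two copies of $F$ in adjacent degrees. After adding complexes $1:F\to F$, we can then remove all copies.

If $R\neq0$, a contractible based complex with trivial torsion can be reduced to zero by elementary changes of basis and by adding and removing summands $1:R\to R$ (see [4]). Changes of basis and additions lift to $D$, and removals lift by what we just showed. This proves the claim.

If $H$ is not primary, Step 2 completes the induction step with $X$ unchanged. From now on let $H=Q^*$ be $l$-primary, with $Q$ its Sylow $l$-subgroup, and put $j=j_l$.

*Step 3: $H_i(X^H;\mathbb F_l)=0$ for $i>j$.* For $K\ge Q$, let $\mathcal P(K)$ be the poset of $l$-subgroups of $K$ properly containing $Q$. Form the double complex over $\mathbb F_l$ spanned by the pairs consisting of a cell $\sigma$ of $X^Q$ and a chain in $\mathcal P(G_\sigma)$. We allow the empty chain, and also the empty cell, which has dimension $-1$ and stabilizer $G$.

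For a fixed nonempty chain with largest member $Q'$, the cells form $\tilde C(X^{Q'};\mathbb F_l)$. This is acyclic, because $Q'^*$ precedes $H$ or is a Borel subgroup. So the double complex computes the reduced homology of $X^Q=X^H$, shifted by one. Filtering by cells, we see that $\tilde H_i(X^H;\mathbb F_l)\ne0$ implies
$$\tilde H_{i-1-\dim\sigma}(\mathcal P(G_\sigma);\mathbb F_l)\ne0\quad\text{for some }\sigma.$$
Here the empty poset has homology in degree $-1$. For an attached cell of $l$-primary type, $\mathcal P(G_\sigma)$ has a largest element, so such cells do not contribute.

The map $Q'\mapsto N_{Q'}(Q)/Q$ is a homotopy equivalence from $\mathcal P(K)$ to the poset of nontrivial $l$-subgroups of $N_K(Q)/Q$.

Let $l\ne p$. By 4.1, every $l$-subgroup of $G$ is generated by $m+c$ elements. By Quillen's reduction to elementary abelian subgroups [15], every $\mathcal P(K)$ is homotopy equivalent to a complex of dimension less than $m+c$. The contributing cells have dimension at most $m+1$, by (A). Hence $i\le2m+c+1=j$.

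Let $l=p$. For a cell of $X_0$, the poset is empty or has a largest element, which gives $i\le1$. For the empty cell, $\mathcal P(G)$ is contractible unless $Q=O_p(N_G(Q))$, by [15]. In that case $N_G(Q)$ is parabolic by [2], and $\mathcal P(G)$ is homotopy equivalent to the building of its Levi factor by [15]. This gives $i<m$.

*Step 4: attaching cells.* Attach finitely many cells of type $H$ and dimension at most $j$ to make $X^H$ $(j-1)$-connected. Include one trivially attached cell $G/H\times D^j$. Each attachment replaces $D$ by a mapping cone with one more copy of $\mathbb Z[G/H]$.

By (3) and Step 3, $\bar D/l\bar D$ is a bounded complex of free $\mathbb F_lW$-modules with homology only in degree $j$. As $\mathbb F_lW$ is self-injective, the nonzero module $H_j(X^H;\mathbb F_l)$ is stably free, and hence free.

Choose $x_1,\dots,x_r\in\pi_j(X^H)=H_j(X^H;\mathbb Z)$ reducing to a basis, and attach cells $G/H\times D^{j+1}$ along them. Now $X^H$ is mod $l$ acyclic. By (3) and the nilpotence of $l$ in $R$, the new complex $\bar D$ is contractible. In particular $D$ is balanced again.

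The torsion of $\bar D$ can be adjusted. Let $u\in\mathbb ZW$ map to a unit of $R$. Replacing $x_1$ by its multiple by $u$ composes the first attaching chain map with the endomorphism $u$. This changes the torsion by the class of that unit or its inverse. Since $R$ is finite, its units map onto $K_1(R)$. So we can choose $x_1$ to make the torsion trivial.

Step 2 now gives (C) for the next subgroup. The fixed sets of preceding subgroups have not changed, so (A) and (B) hold too.

Finally we reach $H=1$. Now $\dim X\le d-1$, and $D$ consists of free $\mathbb ZG$-modules. Attach free cells of dimension at most $d-1$ to make $X$ $(d-2)$-connected. The $\mathbb Z$-free module $H_{d-1}(X)$ is then the only homology of a bounded complex of finitely generated free $\mathbb ZG$-modules. It has finite projective dimension, so it is projective, and therefore stably free. After attaching some free $(d-1)$-cells trivially, it is free. Attaching free $d$-cells along a basis makes $X$ contractible. ∎

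**4.4.** *The vector bundle.*

Let $\Sigma$ be the Stiefel manifold of orthonormal $m$-frames in $\Pi$. The orthogonal complements of the frames form a $G$-vector bundle $E$ of rank $N-m$ over $\Sigma$. Lemma 3 i) gives a $K$-map $L_K\to\Sigma$ under which $E$ pulls back to $L_K\times V_K$.

For each piece of $X_0$, with stabilizer $K$, attach $G\times_K{\rm Cone}(L_K)$ to $\Sigma$ by this map. Call the result $Y$. The bundle $E$ extends over $Y$, with fiber $V_K$ over the cone.

Let $H$ be primary and not a Borel subgroup. The Stiefel manifold $\Sigma^H$ is $(\omega(H)-m-1)$-connected. By Lemma 2 and Lemma 3 ii), $Y^H$ is $d$-connected. So the map sending each component of $X_0$ to its cone point extends to a $G$-map $X\to Y$.

Denote the pullback of $E$ to $X$ again by $E$. Let $x\in X$ and $H<H'\le G_x$, with $H$ as before. Lemma 2 and Lemma 3 iii) give
$$\dim E_x^H-\dim E_x^{H'}\ge\rho-b\ge d.\tag{4}$$
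Since $Y^H$ is connected, we also have, for all $x\in X^H$,
$$\dim E_x^H=\omega(H)-m\ge2d+3.\tag{5}$$

**4.5.** *Thickening.*

We follow the method of [6, 14]. For each subcomplex $X'$ arising in Proposition 2 ii), we construct a compact $G$-manifold $M$ of dimension $N-m$, a $G$-homotopy equivalence $f:M\to X'$, and an equivariant isomorphism $TM\cong f^*E$. All fixed sets in $M$ will be built from handles of index at most $d$.

For $X_0$, thicken $G/K$ to $G\times_KD(V_K)$. Thicken $G/K\times(S^1\vee S^1)$ to
$$G\times_K\bigl(F\times D(V_K\ominus\mathbb R^2)\bigr),$$
where $F\subset\mathbb R^2$ is a disk with two holes, with trivial action. This is possible by Lemma 3 iv).

Let $G/H\times D^j$ be the next cell. Let $V$ be the fiber of $E$ at its center, and put $k=\omega(H)-m$. If $j=0$, add a copy of $G\times_HD(V)$.

Let $j\ge1$. By (5), $M^H$ has dimension $k$, and it arises from its boundary by attaching cells of dimension at least $k-d>d$. So the attaching map is represented by a map $S^{j-1}\to\partial M^H$. By (4) and general position, we can make it miss all points with stabilizer larger than $H$. On the remaining points $N_G(H)/H$ acts freely. Since $2(j-1)<k-1$, we can arrange that the sphere embeds in the quotient. This gives an equivariant embedding
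$$G/H\times S^{j-1}\to\partial M.$$

Let $\nu$ be the normal bundle of $S^{j-1}$ in $\partial M$. The tangent bundle of the sphere and the normal line of $\partial M$ add up to a trivial bundle $\mathbb R^j$. So the trivialization of $E$ over the cell gives an isomorphism of $H$-bundles
$$\mathbb R^j\oplus\nu\cong S^{j-1}\times V.$$
Its restriction to $\mathbb R^j$ is a map from $S^{j-1}$ to the manifold of $j$-frames in $V^H$. That manifold is $(k-j-1)$-connected, so the map is null-homotopic. After a homotopy, the isomorphism is therefore the sum of a constant inclusion $\mathbb R^j\subset V^H$ and an $H$-trivialization of $\nu$ with fiber $V\ominus\mathbb R^j$.

Use this trivialization to attach the handles
$$G\times_H\bigl(D^j\times D(V\ominus\mathbb R^j)\bigr),$$
and round the corners. Both $f$ and the bundle isomorphism extend over the handles. This completes the induction.

At the end $M$ is compact and contractible, of dimension $N-m\ge6$. It arises from $\partial M$ by attaching cells of dimension at least $N-m-d\ge3$, so $\partial M$ is simply connected. By the h-cobordism theorem, $M$ is diffeomorphic to $D^{N-m}$. By (4) with $H=1$, the action is faithful on $M$ and on $\partial M=S^{N-m-1}$. This proves Theorem 3. ∎
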